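\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ls}{Ls}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\renewcommand{\subset}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Polyhedral renormings and the three-space problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the three-space problem for separable polyhedral Banach spaces: if a closed subspace $Y$ of a separable space $X$ and the quotient $X/Y$ admit equivalent polyhedral norms, then so does $X$. We also prove that every separable polyhedral space has an equivalent III-polyhedral norm whose dual unit ball has only countably many extreme points. This settles the implication left open in the isomorphic classification of Fonf and Vesel\'y. Both results follow from a renorming criterion in terms of convex functions which are locally asymptotically flat. Finally, the same criterion shows that $C(K)\pten C(L)$ is isomorphically polyhedral whenever $K$ and $L$ are countable compact spaces.
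\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces in this paper are real, and all subspaces are closed. We write $B_X$ for the closed unit ball of a Banach space $X$, and $\Ext(C)$ for the set of extreme points of a convex set $C$. Following Klee \cite{Klee}, $X$ is called \emph{polyhedral} if the unit ball of each of its finite-dimensional subspaces is a polytope. It is \emph{isomorphically polyhedral} if this holds for some equivalent norm.

The separable theory rests on the work of Fonf \cite{Fonf1,Fonf2}. He proved that a separable space is isomorphically polyhedral exactly when some equivalent norm has a \emph{countable boundary}, that is, a countable set of norm-one functionals on which every vector attains its norm. H\'ajek \cite{Haj} characterized the same class by smooth norms depending locally on finitely many coordinates, and Deville, Fonf, and H\'ajek \cite{DFH} showed that every equivalent norm on such a space can be approximated by polyhedral norms and by analytic ones. The class contains $c_0$, the spaces $C(K)$ with $K$ countable, and many Orlicz sequence spaces \cite{Leung}. Further sufficient conditions can be found in \cite{FPST}.

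We are concerned with two questions on this class which, to our knowledge, have remained open.
\begin{itemize}
\item If $Y\subset X$ and $X/Y$ are isomorphically polyhedral, is $X$ isomorphically polyhedral?
\item Does every separable polyhedral space have an equivalent III-polyhedral norm?
\end{itemize}

The first one is the three-space problem for polyhedrality. We refer to Castillo and Papini \cite{CP1} for a discussion, and to \cite{CG} for three-space problems in general. For separable $X$ the answer is positive if $Y$ embeds into $c_0$, since Sobczyk's theorem then embeds $X$ into $c_0\oplus X/Y$. Certain twisted sums of $C(\omega^\omega)$ and $c_0$ were shown to be isomorphically polyhedral in \cite{CP2}. The difficulty in general is that a vector outside $Y$ need not attain its supremum on the extensions of a boundary of $Y$.

The second question comes from Fonf and Vesel\'y \cite{FV}, who compared eight notions of polyhedrality. A space $X$ is \emph{II-polyhedral} if the $w^*$-accumulation points of $\Ext(B_{X^*})$ lie in $rB_{X^*}$ for some $r<1$, and \emph{III-polyhedral} if they lie in the open unit ball. Each condition implies that $X$ is polyhedral. The isomorphic classification in \cite{FV} is complete except for the implication asked for above. A positive answer amounts to strengthening Fonf's theorem from a countable boundary to a countable set of extreme points. The distinction is a real one, because the dual ball of a separable polyhedral space can have a set of extreme points which is not even covered by countably many compact sets \cite{Liv}.

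One of our lemmas resembles an argument of Han, Kim, Mart\'in, and Rueda Zoca \cite[Lemma~3.2 and Theorem~3.3]{HKMR}, who used it to obtain optimal representations of nuclear operators. On the dual ball of a II-polyhedral space, an optimal representing measure cannot charge the accumulation set, as that set lies in a smaller ball. The measure therefore splits into countably many isolated pieces, and an inductive hypothesis applies to each piece. In our lemma, the isolated points are replaced by convex sets that have already been treated, and the contraction towards the origin is replaced by a contraction towards those sets.

The paper is organized as follows. Section~\ref{sec:tame} contains that lemma (Lemma~\ref{lem:cluster}). We use it to produce seminorms dominated by ones whose dual balls have countably many extreme points, which we call tame (Proposition~\ref{prop:new}). In Section~\ref{sec:flat} we study convex functions which are almost constant in the directions where a tame seminorm is small. The main step is that such flatness, if it holds with a fixed radius on a large ball, improves to a larger radius at the center (Proposition~\ref{prop:double}). This yields a renorming criterion (Theorem~\ref{theo:criterion}).

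Finally, Section~\ref{sec:main} answers both questions affirmatively for separable spaces (Theorems~\ref{theo:III} and~\ref{theo:three}) and gives an application to projective tensor products (Corollary~\ref{cor:tensor}). No basis or approximation property is assumed.

\subsection{Notation and classical tools}
From now on, $X$ is a separable Banach space, so bounded subsets of $X^*$ are $w^*$-metrizable. Finite sets count as countable. Let $\mathcal{E}(X)$ be the family of nonempty $w^*$-compact convex subsets of $X^*$ with countably many extreme points. It is stable under scalar multiples and finite sums, because $\Ext(A+B)\subset\Ext(A)+\Ext(B)$. For a uniformly bounded sequence of sets $P_n\subset X^*$, we write $\Ls P_n$ for the set of $w^*$-limits of sequences $f_k\in P_{n_k}$ with $n_k\to\infty$.

Besides Fonf's theorem, we use the following results.
\begin{itemize}
\item Milman's theorem \cite{Phe}: if $A\subset X^*$ is $w^*$-compact, then $\Ext(\overline{\co}^{w^*}(A))\subset A$.
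\item Choquet's theorem \cite{Phe}, in the following form: every element of a set $L\in\mathcal{E}(X)$ is the sum of a convex series of extreme points of $L$.
\item Dubins' theorem \cite{Dub}: an extreme point of the intersection of a compact convex set $L$ with $n$ closed hyperplanes is a convex combination of at most $n+1$ extreme points of $L$.
\item The minimax theorem \cite{Fan}: let $\Delta$ be compact and convex, let $C$ be convex, and let $\Lambda\colon\Delta\times C\to\R$ be continuous and affine in the first variable and convex in the second. Then $\max_\Delta\inf_C\Lambda=\inf_C\max_\Delta\Lambda$.
\end{itemize}

\section{Convex sets with countably many extreme points}\label{sec:tame}

The purpose of this section is to develop ways of constructing members of $\mathcal{E}(X)$. It is convenient to phrase the results in terms of seminorms.

\begin{definition}
A seminorm $q$ on $X$ is \emph{tame} if there is a symmetric set $L\in\mathcal{E}(X)$ such that $q(x)\leq\max_{f\in L}f(x)$ for every $x\in X$.
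\end{definition}

In this situation, every linear functional $f\leq q$ belongs to $L$. Tame seminorms are continuous. Finite sums and positive multiples of tame seminorms are tame, and so is $|f(\cdot)|$ for $f\in X^*$. If $T\colon X\to Z$ is an operator into a separable space and $q$ is tame on $Z$, then $q\circ T$ is tame on $X$, since $\Ext(T^*L)\subset T^*(\Ext(L))$.

The next lemma resembles the argument in \cite[Section~3]{HKMR}. A separable II-polyhedral space gives the case in which the sets $P_n$ are $\{0\}$ and the extreme points of $B_{X^*}$, and $K=rB_{X^*}$.

\begin{lemma}\label{lem:cluster}
Let $(P_n)_n$ be a uniformly bounded sequence in $\mathcal{E}(X)$, let $P=\bigcup_nP_n$, and let $K$ be a $w^*$-compact set containing $\Ls P_n$. Put $M=\overline{\co}^{w^*}(K\cup P)$. If
$$K\subset(1-r)P+rM$$
for some $0\leq r<1$, then $M\in\mathcal{E}(X)$.
\end{lemma}

\begin{proof}
The set $K\cup P$ is $w^*$-compact, so it contains every $f\in\Ext(M)$. If $f\in K$, then $f=(1-r)a+rb$ with $a\in P$ and $b\in M$, and this forces $f=a$. Thus $f$ lies in some $P_n$ in any case, and it is an extreme point of $P_n$.
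\end{proof}

The first consequence is an approximation result. Its proof adapts the covering idea of \cite{DFH}.

\begin{lemma}\label{lem:approx}
Let $W$ be a nonempty $w^*$-compact convex subset of a symmetric set $L\in\mathcal{E}(X)$. For every $\varepsilon>0$, there is $W'\in\mathcal{E}(X)$ with $W\subset W'\subset W+\varepsilon B_{X^*}$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\delta L\subset\varepsilon B_{X^*}$, and a dense sequence $(x_i)_i$ in $X$. Define
$$L_n\coloneqq\{f\in\delta L\colon |f(x_i)|\leq 1/n\text{ for }i\leq n\}.$$
An extreme point $f$ of $L_n$ is also extreme in $\{g\in\delta L\colon g(x_i)=f(x_i)\text{ for }i\leq n\}$. By Dubins' theorem, $f\in\co(F)$ for some finite $F\subset\Ext(\delta L)$, and then $f$ is a vertex of the polytope $\co(F)\cap L_n$. Hence $L_n\in\mathcal{E}(X)$.

By Choquet's theorem, $L$ is covered by the translates of $\frac{\delta}{2}L$ centered at the finite rational combinations of $\Ext(L)$. So we can write $W=\bigcup_{n\geq1}W_n$ with $W_n\neq\emptyset$ and $W_n-W_n\subset\delta L$. As $W_n$ is bounded, there is a finite set $F_n\subset W_n$ such that every element of $W_n$ is within $1/n$ of a member of $F_n$ at the points $x_1,\dots,x_n$. Then
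$$W_n\subset P_n\coloneqq\co(F_n)+L_n\in\mathcal{E}(X).$$
Since $\Ls L_n=\{0\}$, we have $\Ls P_n\subset W\subset\bigcup_nP_n$. Lemma~\ref{lem:cluster}, with $K=W$ and $r=0$, shows that $W'=\overline{\co}^{w^*}(\bigcup_nP_n)$ is as required.
\end{proof}

\begin{cor}\label{cor:tamenorm}
Suppose that the norm of $X$ is tame. For every $\varepsilon>0$, there is a III-polyhedral norm $|\cdot|$ on $X$ such that $\|\cdot\|\leq|\cdot|\leq(1+\varepsilon)^2\|\cdot\|$ and whose dual ball has countably many extreme points.
\end{cor}

\begin{proof}
We may assume that $X\neq\{0\}$. Apply Lemma~\ref{lem:approx} to $W=B_{X^*}$ and put $M=\frac12(W'-W')$. Then $M\in\mathcal{E}(X)$ is symmetric and $B_{X^*}\subset M\subset(1+\varepsilon)B_{X^*}$. Write $\Ext(M)=\{\pm f_1,\pm f_2,\dots\}$ and define
$$A=\{\pm(1+\varepsilon/n)f_n\colon n\geq1\},\qquad |x|=\sup_{f\in A}f(x).$$
Every element of $M$ has the form $\sum_n\lambda_nf_n$ with $\sum_n|\lambda_n|\leq1$, so its new dual norm is at most $\sum_n|\lambda_n|/(1+\varepsilon/n)<1$. The $w^*$-accumulation points of $A$ belong to $M$. By Milman's theorem, the extreme points of the new dual ball therefore lie in $A$, and the result follows.
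\end{proof}

We finish the section with a procedure which combines countably many tame seminorms into one.

\begin{prop}\label{prop:new}
Let $\{0\}=E_0\subset E_1\subset\cdots$ be finite-dimensional subspaces of $X$ with dense union, and write $d_t=\dist(\cdot,E_t)$. Let $q_0=0$ and let $q_1,q_2,\dots$ be tame seminorms. Then the seminorm
\begin{equation}\label{eq:p}
p(x)\coloneqq\inf\Bigl\{\sup_{t\geq0}\sum_{s\leq t}d_t(x_s)+\sum_{s\geq0}q_s(x_s)\colon x=\sum_{s\geq0}x_s\Bigr\},
\end{equation}
where the infimum runs over finitely supported sequences $(x_s)_{s\geq0}$ in $X$, is tame.
\end{prop}

\begin{proof}
Let $\Delta$ be the set of sequences $m=(m_t)_{t\geq0}$ with $m_t\geq0$ and $\sum_tm_t\leq1$, endowed with the product topology. For each $x\in X$ we have $d_t(x)\to0$, so $m\mapsto\sum_{t\geq s}m_td_t(x)$ is continuous on $\Delta$. Put $\tilde q_s=2^{s+1}(q_s+q_{s+1})$. Let $\Gamma$ be the set of pairs $(m,b)$, where $m\in\Delta$ and $b=(b_s)_{s\geq0}$ is a sequence in $X^*$, such that
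\begin{equation}\label{eq:Gamma}
b_s\leq\sum_{t\geq s}m_td_t\quad\text{and}\quad b_s-b_{s+1}\leq m_s\tilde q_s\qquad\forall s\geq0,
\end{equation}
pointwise on $X$. The first inequality gives $\|b_s\|\leq1$. Thus $\Gamma$ is convex, compact, and metrizable when each $b_s$ carries the $w^*$-topology. Consequently,
$$K\coloneqq\{b_0\colon(m,b)\in\Gamma\}$$
is a $w^*$-compact convex set containing $0$.

\medskip
\emph{Claim 1}. Every linear functional $f\leq p$ belongs to $2K$.
\medskip

For $m\in\Delta$ and a finitely supported sequence $\xi=(x_s)_s$, let
$$\Lambda(m,\xi)=\sum_tm_t\sum_{s\leq t}d_t(x_s)+\sum_s\bigl(q_s(x_s)-f(x_s)\bigr).$$
As $f\leq p$, we have $\max_m\Lambda(m,\xi)\geq0$ for every $\xi$. The minimax theorem provides one $m\in\Delta$ with $\Lambda(m,\xi)\geq0$ for all $\xi$. Testing on sequences with a single nonzero term, we obtain
$$f\leq q_s+\sum_{t\geq s}m_td_t\qquad\forall s\geq0.$$
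By the Hahn--Banach theorem, $f=a_s+b_s$ with $a_s\leq q_s$ and $b_s\leq\sum_{t\geq s}m_td_t$. In particular, $b_0=f$ and $b_s-b_{s+1}=a_{s+1}-a_s\leq q_s+q_{s+1}$. If $m_t'=\frac12(m_t+2^{-t-1})$, then $(m',b/2)\in\Gamma$. This proves Claim 1.

\medskip
For $n\geq0$, consider the $w^*$-compact convex set
$$W_n\coloneqq\Bigl\{2(b_0-b_{n+1})\colon(m,b)\in\Gamma,\ \sum_{t<n}m_t\leq\tfrac12\Bigr\}\subset4B_{X^*}.$$

\emph{Claim 2}. We have $\Ls W_n\subset K$ and $K\subset\frac12\bigcup_nW_n+\frac12K$.
\medskip

Let $f$ be the $w^*$-limit of $2(b^k_0-b^k_{n_k+1})$, where $n_k\to\infty$, $(m^k,b^k)\in\Gamma$, and $\sum_{t<n_k}m^k_t\leq\frac12$. We may assume that $(m^k,b^k)$ converges to some $(m,b)\in\Gamma$. Then $\sum_tm_t\leq\frac12$, so $(2m,2b)\in\Gamma$. Moreover, $|b^k_{n_k+1}(x)|\leq d_{n_k+1}(x)\to0$ for every $x\in X$. Hence $f=2b_0\in K$.

Now fix $(m,b)\in\Gamma$, and let $n\geq0$ be the least integer with $\sum_{t>n}m_t\leq\frac12$. By minimality, $\sum_{t<n}m_t\leq\frac12$, so $2(b_0-b_{n+1})\in W_n$. Define
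$$m'_t=\begin{cases}0&\text{if }t\leq n,\\2m_t&\text{if }t>n,\end{cases}\qquad b'_s=2b_{\max\{s,n+1\}}.$$
Then $m'\in\Delta$ and $(m',b')$ satisfies \eqref{eq:Gamma}, so $2b_{n+1}\in K$. Since $b_0$ is the midpoint of $2(b_0-b_{n+1})$ and $2b_{n+1}$, Claim 2 follows.

\medskip
The members of $W_n$ are dominated by the tame seminorm $2\sum_{s\leq n}\tilde q_s$. By Lemma~\ref{lem:approx}, there are $P_n\in\mathcal{E}(X)$ with $W_n\subset P_n\subset W_n+2^{-n}B_{X^*}$. Claim 2 remains true for these sets, so Lemma~\ref{lem:cluster} with $r=\frac12$ gives $M\in\mathcal{E}(X)$ containing $K$. By Claim 1, the symmetric set $2(M-M)\in\mathcal{E}(X)$ contains every $f\leq p$. Thus $p$ is tame.
\end{proof}

\section{Flat convex functions and a renorming criterion}\label{sec:flat}

We now look for a local condition which forces the norm of $X$ to be tame. Our model is the theorem of Godefroy, Kalton, and Lancien \cite{GKL} (see also \cite{JLPS}) that a separable space with an asymptotically uniformly flat norm embeds into $c_0$. Here smallness is measured by tame seminorms instead of the weak topology, and the radius of flatness may vary from point to point.

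\begin{definition}
Let $Y$ be a subspace of $X$, let $\varphi\colon Y\to\R$, and let $r>0$. We say that $\varphi$ is \emph{$r$-flat} at $y\in Y$ if for every $\eta>0$ there is a tame seminorm $q$ on $X$ such that
$$\varphi(y+h)\leq\varphi(y)+\eta\qquad\text{whenever }h\in Y,\ \|h\|\leq r,\text{ and }q(h)\leq1.$$
We say that $\varphi$ is \emph{locally flat} if for each $y\in Y$ there is $r>0$ such that $\varphi$ is $r$-flat at every point of some neighborhood of $y$ in $Y$.
\end{definition}

Note that $q$ is required to be tame on the whole of $X$.

\begin{prop}[Main technical result]\label{prop:double}
Let $\Phi\colon X\to\R$ be convex and Lipschitz, and let $z\in X$. If $\Phi$ is $r$-flat at every point of $z+20rB_X$, then $\Phi$ is $4r$-flat at $z$.
\end{prop}

The natural way to prove this is to reach $z+x$ from $z$ by short steps, each of them in a direction which is flat at the current point. Which directions are flat depends on the steps already taken, and the pieces of $x$ cannot in general be put in a suitable order. Convexity allows us to carry out several steps at the same time instead. In the next lemma, a portion $c_j$ of a unit mass is set aside at time $s_j$, is moved by $h_j$, and is averaged back into the rest at time $t_j$.

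\begin{lemma}\label{lem:average}
Let $\Phi\colon X\to\R$ be convex, let $E_1\subset E_2\subset\cdots$ be subspaces of $X$, and let $R>0$. For $j$ in a finite set, let $1\leq s_j<t_j$ be integers, $c_j,\eta_j>0$, and $h_j\in E_{t_j}$. Put
$$J_t=\{j\colon s_j\leq t<t_j\},\qquad\ell_t=\sum_{j\in J_t}c_j,\qquad w_t=\sum_{t_j\leq t}c_jh_j.$$
Assume that, for all $t\geq1$ and all $j$,
\begin{itemize}
\item[(a)] $\ell_t\leq\frac14$;
\item[(b)] $\|w_t\|\leq R/2$;
\item[(c)] $\Phi(u+h_j)\leq\Phi(u)+\eta_j$ for every $u\in RB_{E_{s_j}}$.
\end{itemize}
Then $\Phi\bigl(\sum_jc_jh_j\bigr)\leq\Phi(0)+\sum_jc_j\eta_j$.
\end{lemma}

\begin{proof}
The set $J_{t+1}$ is obtained from $J_t$ by removing the indices with $t_j=t+1$ and adding those with $s_j=t+1$. Hence
$$\lambda_t\coloneqq1-\ell_t+\sum_{t_j=t+1}c_j=1-\ell_{t+1}+\sum_{s_j=t+1}c_j.$$
Define $u_t\in E_t$ by $u_1=0$ and by the convex combination
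\begin{equation}\label{eq:rec}
u_{t+1}=\frac1{\lambda_t}\Bigl((1-\ell_t)u_t+\sum_{t_j=t+1}c_j(u_{s_j}+h_j)\Bigr).
\end{equation}
We claim that
\begin{equation}\label{eq:bary}
(1-\ell_t)u_t+\sum_{j\in J_t}c_ju_{s_j}=w_t\qquad\forall t\geq1.
\end{equation}
Both sides vanish for $t=1$. At time $t+1$, the left-hand side is $\lambda_tu_{t+1}+\sum_{j\in J_t\cap J_{t+1}}c_ju_{s_j}$. By \eqref{eq:rec}, this is its value at time $t$ plus $\sum_{t_j=t+1}c_jh_j$, which proves \eqref{eq:bary}.

Let $T=\max_jt_j$ and $N=\max_{t\leq T}\|u_t\|$. From \eqref{eq:bary}, (a), and (b), we get $\frac34N\leq\frac R2+\frac14N$, that is, $N\leq R$. So (c) applies at $u=u_{s_j}$. Consider
$$A_t=(1-\ell_t)\Phi(u_t)+\sum_{j\in J_t}c_j\Phi(u_{s_j}).$$
The convexity of $\Phi$, together with \eqref{eq:rec} and (c), gives
$$A_{t+1}=\lambda_t\Phi(u_{t+1})+\sum_{j\in J_t\cap J_{t+1}}c_j\Phi(u_{s_j})\leq A_t+\sum_{t_j=t+1}c_j\eta_j.$$
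It remains to observe that $A_1=\Phi(0)$ and, as $J_T=\emptyset$, that $A_T=\Phi(w_T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:double}]
After translating and rescaling, we may assume that $z=0$, $r=1$, and $\Phi$ is $1$-Lipschitz. Fix $0<\eta<2^{-10}$ and integers $k_s\geq8$ with $3\cdot2^{-k_s}\leq2^{-s}\eta$ for $s\geq1$.

We construct finite-dimensional subspaces $E_t$ and tame seminorms $q_t$ by induction, starting from $E_0=E_1=\{0\}$ and $q_0=0$. Suppose that $t\geq1$ and that $E_t$ is given. Choose a nonempty finite set $G_t\subset B_{X^*}$, containing those chosen before, such that $|x|_t\coloneqq\max_{g\in G_t}|g(x)|$ satisfies
\begin{equation}\label{eq:norming}
\|e\|\leq2|e|_t\qquad\forall e\in E_t.
\end{equation}
Applying the hypothesis at the points of a finite net of $20B_{E_t}$ and adding the resulting seminorms, we find a tame seminorm $\sigma_t\geq2^t|\cdot|_t$ such that
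\begin{equation}\label{eq:flat}
\Phi(u+h)\leq\Phi(u)+2^{-t}\eta\quad\text{if }u\in20B_{E_t},\ \|h\|\leq1,\text{ and }\sigma_t(h)\leq1.
\end{equation}
Put $q_t=2^{k_t}\sigma_t$ and $V_t=\{x\in X\colon q_t(x)\leq1\}$. Since $B_{E_t}$ is compact, there is a finite-dimensional space $E_{t+1}$, containing $E_t$ and the $t$-th term of a fixed dense sequence of $X$, such that
\begin{equation}\label{eq:near}
\dist(e,V_s\cap E_{t+1})<\dist(e,V_s)+2^{-k_s}\qquad\forall e\in B_{E_t},\ 1\leq s\leq t.
\end{equation}
This completes the construction.

Let $p$ be given by \eqref{eq:p}. It is tame by Proposition~\ref{prop:new}. As $\eta$ is arbitrarily small, it suffices to prove that
\begin{equation}\label{eq:goal}
\Phi(x)\leq\Phi(0)+3\eta\qquad\text{whenever }\|x\|\leq4\text{ and }p(x)<\eta.
\end{equation}
Write such a vector as $x=\sum_{s=0}^nx_s$, with $n\geq1$ and $x_s=0$ for $s>n$, in such a way that
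\begin{equation}\label{eq:dec}
\sum_{s\leq t}d_t(x_s)\leq\eta\quad\text{and}\quad q_t(x_t)\leq\eta\qquad\forall t\geq0.
\end{equation}
Then $\|x_0\|\leq\eta$. For $s\geq1$ we have $x_s\in V_s$. Moreover, a point $e\in E_s$ nearest to $x_s$ satisfies $\|e\|\leq2(|x_s|_s+\eta)\leq4\eta$, so that
$$\|x_s\|\leq5\eta\leq2^{-7}.$$

We next cut each $x_s$ into steps. For $1\leq s\leq n$ and $8\leq k\leq k_s$, let $t(s,k)$ be the least $t\geq s$ with $d_t(x_s)\leq2^{-k}$. It is nondecreasing in $k$. A point $e\in E_{t(s,k)}$ nearest to $x_s$ satisfies $\|e\|\leq1$ and $\dist(e,V_s)\leq2^{-k}$. By \eqref{eq:near}, there is
$$y_{s,k}\in V_s\cap E_{t(s,k)+1}\quad\text{with}\quad\|x_s-y_{s,k}\|\leq3\cdot2^{-k}.$$
The last inequality also holds for $k=7$ if we set $y_{s,7}=0$. For each index $j=(s,k)$ with $8\leq k\leq k_s$, define
$$s_j=s,\qquad t_j=t(s,k)+1,\qquad c_j=9\cdot2^{-k},\qquad h_j=\frac{y_{s,k}-y_{s,k-1}}{c_j}.$$
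Then $h_j\in E_{t_j}$, $\|h_j\|\leq1$, and $\sigma_s(h_j)\leq2\cdot2^{-k_s}/c_j\leq1$. By \eqref{eq:flat}, condition (c) of Lemma~\ref{lem:average} holds with $R=20$ and $\eta_j=2^{-s_j}\eta$. The vector $w=\sum_jc_jh_j=\sum_{s=1}^ny_{s,k_s}$ satisfies
\begin{equation}\label{eq:xw}
\|x-w\|\leq\eta+\sum_{s\geq1}3\cdot2^{-k_s}\leq2\eta.
\end{equation}
We check the other two conditions of the lemma, keeping its notation.

\medskip
\emph{Claim 1}. $\ell_t\leq\frac14$ for every $t\geq1$.
\medskip

The indices with $s_j=t$ contribute at most $9\cdot2^{-7}$. If $j=(s,k)\in J_t$ and $s<t$, then $s\leq t-1<t(s,k)$, so $2^{-k}<d_{t-1}(x_s)$. For fixed $s<t$, these indices thus contribute at most $18d_{t-1}(x_s)$. By \eqref{eq:dec}, we get $\ell_t\leq9\cdot2^{-7}+18\eta\leq\frac14$.

\medskip
\emph{Claim 2}. $\|w_t\|\leq10$ for every $t\geq1$.
\medskip

We have $w_t=w-\sum_{j\in J_t}c_jh_j-\sum_{s_j>t}c_jh_j$. If $s_j=s>t$, then $|h_j|_t\leq|h_j|_s\leq2^{-s}$. Since $\sum_{s_j=s}c_j\leq\ell_s$, it follows that
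$$|w_t|_t\leq\|w\|+\ell_t+\sum_{s>t}2^{-s}\ell_s\leq4+2\eta+\tfrac14+\tfrac14\leq5.$$
As $w_t\in E_t$, the claim follows from \eqref{eq:norming}.

\medskip
Lemma~\ref{lem:average} now gives $\Phi(w)\leq\Phi(0)+\sum_{s\geq1}2^{-s}\eta\ell_s\leq\Phi(0)+\eta$. Together with \eqref{eq:xw}, this proves \eqref{eq:goal}.
\end{proof}

We can now prove the criterion. The choice of the point $y_0$ below is the standard doubling argument known as Hofer's lemma (see \cite{HV}).

\begin{theorem}\label{theo:criterion}
Let $Y$ be a subspace of the separable Banach space $X$ such that $\dist(\cdot,Y)$ is tame. Suppose that there is a locally flat, convex, Lipschitz function $\varphi\colon Y\to\R$ with $\varphi(y)\to\infty$ as $\|y\|\to\infty$. Then the norm of $X$ is tame.
\end{theorem}

\begin{proof}
We may assume that $\varphi$ is $1$-Lipschitz. For $y\in Y$, let
$$\rho(y)\coloneqq\sup\{r>0\colon\varphi\text{ is $r$-flat at }y\}\in(0,\infty].$$
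By hypothesis, $\rho$ is locally bounded away from zero. We show that $\rho(0)=\infty$.

Suppose that $\rho(0)<\infty$. Then there is $y_0\in Y$ with $\rho(y_0)<\infty$ such that
$$\rho(y)>\tfrac12\rho(y_0)\qquad\text{whenever }y\in Y\text{ and }\|y-y_0\|\leq40\rho(y_0).$$
Otherwise, starting from $z_0=0$, we could find $z_n\in Y$ with $\rho(z_{n+1})\leq\frac12\rho(z_n)$ and $\|z_{n+1}-z_n\|\leq40\rho(z_n)$. This sequence would converge while $\rho(z_n)\to0$, which is impossible. Put $r=\frac12\rho(y_0)$, so that $\varphi$ is $r$-flat at every point of $y_0+80rB_Y$.

The function
$$\Phi(x)\coloneqq\inf_{y\in Y}\bigl(\varphi(y)+2\|x-y\|\bigr)\qquad(x\in X)$$
is a convex $2$-Lipschitz extension of $\varphi$.

\medskip
\emph{Claim}. $\Phi$ is $r$-flat at every $x\in y_0+20rB_X$.
\medskip

If $y\in Y$ and $\|y-y_0\|>80r$, then
$$\varphi(y)+2\|x-y\|\geq\varphi(y_0)+\|y-y_0\|-40r>\varphi(y_0)+2\|x-y_0\|.$$
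So, given $\eta>0$, there is $y\in y_0+80rB_Y$ with $\varphi(y)+2\|x-y\|\leq\Phi(x)+\eta$. Let $q\leq C\|\cdot\|$ be a tame seminorm given by the $r$-flatness of $\varphi$ at $y$ for this $\eta$. Take $\delta>0$ with $4\delta\leq\eta$ and $4C\delta\leq1$, and consider the tame seminorm
$$q'=2q+2\delta^{-1}\dist(\cdot,Y).$$
Let $h\in X$ satisfy $\|h\|\leq r$ and $q'(h)\leq1$. Choose a point of $Y$ within $\delta$ of $h$ and multiply it by $r/(r+\delta)$. This gives $h'\in rB_Y$ with $\|h-h'\|\leq2\delta$, and hence $q(h')\leq1$. Therefore,
$$\Phi(x+h)\leq\varphi(y+h')+2\|x-y\|+4\delta\leq\Phi(x)+3\eta,$$
and the Claim is proved.

\medskip
By Proposition~\ref{prop:double}, $\Phi$ is $4r$-flat at $y_0$, and so is its restriction $\varphi$. This means that $\rho(y_0)\geq2\rho(y_0)$, a contradiction. Hence $\rho(0)=\infty$.

Take $R>0$ such that $\varphi(h)>\varphi(0)+1$ for all $h\in Y$ with $\|h\|=R$. Since $\varphi$ is $R$-flat at $0$, there is a tame seminorm $q\leq C\|\cdot\|$ with $q(h)>1$ for all such $h$. Thus $\|y\|\leq Rq(y)$ on $Y$. For $x\in X$ and $y\in Y$, we get $\|x\|\leq Rq(x)+(1+RC)\|x-y\|$. So the norm is dominated by the tame seminorm $Rq+(1+RC)\dist(\cdot,Y)$.
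\end{proof}

\section{III-polyhedral renormings and the three-space problem}\label{sec:main}

To apply Theorem~\ref{theo:criterion}, we need locally flat functions on polyhedral spaces. They come from the usual perturbation of a countable boundary (compare \cite{Fonf2,Haj}).

\begin{lemma}\label{lem:phi}
Let $Y$ be a separable isomorphically polyhedral space. Then there is a convex Lipschitz function $\varphi\colon Y\to\R$, with $\varphi(y)\to\infty$ as $\|y\|\to\infty$, which is locally the maximum of finitely many continuous affine functions. This function is locally flat with respect to every separable space $X$ containing $Y$.
\end{lemma}

\begin{proof}
By Fonf's theorem, there are an equivalent norm $|\cdot|$ on $Y$ and functionals $f_n\leq|\cdot|$ such that $|y|=\max_nf_n(y)$ for every $y\in Y$. Define
$$\varphi(y)=\sup_{n\geq1}\bigl(f_n(y)+1/n\bigr).$$
Fix $y\in Y$. Since the maximum above is attained, $\gamma\coloneqq\varphi(y)-|y|>0$. If $|y'-y|\leq\gamma/4$ and $n>4/\gamma$, then
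$$f_n(y')+1/n\leq|y|+\gamma/2<|y|+3\gamma/4\leq\varphi(y').$$
So on this ball $\varphi$ is the maximum of the terms with $n\leq4/\gamma$. In particular,
$$\varphi(y'+h)\leq\varphi(y')+\sum_{n\leq4/\gamma}|f_n(h)|\qquad\text{if }|y'-y|\leq\gamma/8\text{ and }|h|\leq\gamma/8.$$
Once the $f_n$ are extended to $X$, the last sum is a tame seminorm on $X$. Hence $\varphi$ is locally flat.
\end{proof}

We first answer the question of Fonf and Vesel\'y, as it is needed for the quotient in the three-space problem.

\begin{theorem}\label{theo:III}
For a separable Banach space $X$, the following are equivalent.
\begin{itemize}
\item[(1)] $X$ is isomorphically polyhedral.
\item[(2)] There is a locally flat, convex, Lipschitz function $\varphi\colon X\to\R$ with $\varphi(x)\to\infty$ as $\|x\|\to\infty$.
\item[(3)] $X$ has an equivalent norm whose dual unit ball has countably many extreme points.
\item[(4)] Every equivalent norm on $X$ is a limit, uniformly on $B_X$, of III-polyhedral norms whose dual unit balls have countably many extreme points.
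\end{itemize}
\end{theorem}

\begin{proof}
Condition (3) says precisely that the norm of $X$, or any equivalent norm, is tame. So (1)$\Rightarrow$(2) is Lemma~\ref{lem:phi}, (2)$\Rightarrow$(3) is Theorem~\ref{theo:criterion} with $Y=X$, and (3)$\Rightarrow$(4) is Corollary~\ref{cor:tamenorm}. Finally, (4)$\Rightarrow$(1) holds because III-polyhedral spaces are polyhedral \cite{FV}.
\end{proof}

The main result of the paper follows by a second application of the criterion.

\begin{theorem}\label{theo:three}
Let $Y$ be a subspace of a separable Banach space $X$. If $Y$ and $X/Y$ are isomorphically polyhedral, then $X$ is isomorphically polyhedral.
\end{theorem}

\begin{proof}
By Theorem~\ref{theo:III}, the norm of $X/Y$ is tame. Composing it with the quotient map, we see that $\dist(\cdot,Y)$ is tame on $X$. Lemma~\ref{lem:phi} provides the function on $Y$ required in Theorem~\ref{theo:criterion}. Therefore the norm of $X$ is tame, and Corollary~\ref{cor:tamenorm} gives an equivalent polyhedral norm.
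\end{proof}

Condition (2) in Theorem~\ref{theo:III} can be checked in spaces where no countable boundary is in sight. We illustrate this with projective tensor products of spaces of continuous functions on countable compact spaces, which Galego and Samuel \cite{GS} proved to be subprojective.

\begin{cor}\label{cor:tensor}
If $K$ and $L$ are countable compact Hausdorff spaces, then $C(K)\pten C(L)$ has an equivalent III-polyhedral norm. In particular, so does $c_0\pten c_0$.
\end{cor}

\begin{proof}
We prove that the norm is tame by induction on the pair of Cantor--Bendixson heights of $K$ and $L$, ordered coordinatewise. If $K$ is finite, the space is isomorphic to a finite sum of copies of $C(L)$, and $\Ext(B_{C(L)^*})$ is countable. The case of finite $L$ is symmetric.

Let both be infinite, and let $F$ be the last nonempty derived set of $K$. Then $F$ is finite, and $K\setminus F$ is a disjoint union of countably many compact open sets of smaller height. As $C(K)$ is isomorphic to $C(F)\oplus C_0(K\setminus F)$, it is isomorphic to a space $U=\bigl(\sum_jC(K_j)\bigr)_{c_0}$ in which every $K_j$ has smaller height than $K$. Represent $C(L)$ by a space $V$ in the same way. Let $P_n$ and $Q_n$ be the projections onto the first $n$ summands of $U$ and $V$. By the inductive hypothesis, the seminorm
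$$q_n(h)=\|(P_n\otimes I)h\|_\pi+\|(I\otimes Q_n)h\|_\pi$$
is tame on $U\pten V$.

Given $z,h\in U\pten V$, put $z_n=(P_n\otimes Q_n)z$ and $h_n=((I-P_n)\otimes(I-Q_n))h$. Then $z_n\to z$ and $\|h-h_n\|_\pi\leq q_n(h)$. If $a,b,a',b'$ belong to the unit balls of the ranges of $P_n,Q_n,I-P_n,I-Q_n$, respectively, then
$$a\otimes b+a'\otimes b'=\tfrac12\bigl((a+a')\otimes(b+b')+(a-a')\otimes(b-b')\bigr)$$
has norm at most one. Passing to closed convex hulls gives $\|z_n+h_n\|_\pi\leq\max\{\|z_n\|_\pi,\|h_n\|_\pi\}$. Hence
$$\|z+h\|_\pi\leq\max\{\|z\|_\pi,\|h\|_\pi\}+\|z-z_n\|_\pi+q_n(h).$$
It follows that $\max\{1,\|\cdot\|_\pi\}$ is $1$-flat at every point, and Theorem~\ref{theo:III} applies.
\end{proof}

\begin{rem}~
\begin{itemize}
\item[(1)] Theorem~\ref{theo:III} is the strongest possible within the hierarchy of \cite{FV}, since a separable III-polyhedral space need not have an equivalent II-polyhedral norm (see \cite{FV}).
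\item[(2)] By Theorem~\ref{theo:three} and \cite{DFH}, if $X$ is separable and $Y$ and $X/Y$ are isomorphically polyhedral, then every equivalent norm on $X$ can also be approximated by analytic norms.
\item[(3)] Separability is used throughout, and our arguments do not decide the three-space problem for nonseparable spaces.
\end{itemize}
\end{rem}

\end{document}
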